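\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\Gamma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calZ}{\mathcal{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf A six-parameter extension of Zhao's series for $\zeta(5)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shalev embedded Zhao's series for $\zeta(5)$ in a four-parameter family and summed it from two special starting points. We allow every starting point and add one further parameter. The resulting six-parameter series is the mean of an elementary function against the Nassrallah--Rahman weight. Both of Shalev's trigonometric closed forms extend to five parameters, and the bilateral series has a trigonometric closed form in all six. As applications, we prove the last of six harmonic-number identities conjectured by Au, a supercongruence conjectured by Shalev, and the divergent series for $1/\pi^4$ attached to Zhao's series. We also show that all Taylor coefficients of the family are alternating multiple zeta values, and give a $q$-analogue.
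\end{abstract}
\noindent\textbf{Keywords:} Zhao's series, $\zeta(5)$, Nassrallah--Rahman integral, bilateral series, harmonic numbers, supercongruences

\section{Introduction}
Divergent Ramanujan-type series often have convergent upside-down versions whose sums are zeta values \cite{GR}. The example for $\zeta(5)$, found by Zhao \cite{Zhao} and proved by Au \cite[Example X]{Au1}, is
\begin{equation}\label{eq:zhao}
\sum_{n\ge1}\frac{a_n\,p(n)}{n^9}=-380928\,\zeta(5),\qquad
a_n=\Bigl(-\frac{1024}{3125}\Bigr)^n\frac{(1)_n^9}{(\frac12)_n^5(\frac15)_n(\frac25)_n(\frac35)_n(\frac45)_n},
\end{equation}
where $p(n)=5532n^4-5600n^3+2275n^2-425n+30$ and $(x)_n=\G(x+n)/\G(x)$. Au's Wilf--Zeilberger seed deforms \eqref{eq:zhao} in five parameters. From this family he conjectured six identities with harmonic numbers \cite[Example X]{Au2}.

Shalev \cite{Sh} discovered that the summand of the family can be written symmetrically. For $\theta\in\C^5$ with $\theta_1+\dots+\theta_5=0$ it is
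\begin{equation}\label{eq:S}
\calS(\nu;\theta)=32P(\nu;\theta)\frac{\prod_i\G(2\nu-1+\theta_i)\G(\nu-2\theta_i)}{\G(5\nu+1)\prod_{i<j}\G(\nu+\frac12-\theta_i-\theta_j)}.
\end{equation}
Here $P$ is a polynomial with $P(\nu;0)=\nu(2\nu-1)^5p(\nu)$, for which \eqref{eq:dict} below gives a short formula. The main theorem of \cite{Sh} states that
\begin{equation}\label{eq:shalev}
\sum_{n\ge0}(-1)^n\calS(\nu+n;\theta)=
\begin{cases}
256\bigl(\sum_i\cos2\pi\theta_i-1\bigr)/\prod_i\sin\pi\theta_i,&\nu=0,\\
2048\sec\pi(\theta_1-\theta_2),&\nu=\frac12+\theta_1+\theta_2.
\end{cases}
\end{equation}
This settles five of Au's identities. The starting point $\nu$ is Au's fifth parameter, and the sixth identity, in which it varies, was left open. So was a supercongruence for the series with $\nu=\frac12$, $\theta=0$. Analogues of \eqref{eq:shalev} for two series for $1/\pi^4$, again with four parameters, are proved in \cite{Sh2}.

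In this paper $\nu$ is arbitrary, and we introduce a sixth parameter, which is absent from Au's family. Theorem~\ref{thm:main} expresses the sum as a single integral and extends each case of \eqref{eq:shalev} to five free parameters. Theorem~\ref{thm:bil} evaluates the bilateral sum, whose divergent half is defined by analytic continuation, with no relation among the six parameters. For the summand \eqref{eq:S} it says that, for all $\nu$ and $\theta$,
\begin{equation}\label{eq:intro}
\sum_{n\in\Z}(-1)^n\calS(\nu+n;\theta)=1024\sum_{i=1}^5
\frac{\cot\pi(\nu-2\theta_i)\cos\pi(3\nu-\theta_i)\prod_{j<k;\ j,k\ne i}\cos\pi(\nu-\theta_j-\theta_k)}
{\prod_{j\ne i}\sin\pi(2\nu+\theta_j)\sin\pi(\theta_i-\theta_j)}.
\end{equation}
At the two starting points of \eqref{eq:shalev} the terms with $n<0$ vanish, so \eqref{eq:intro} contains both cases.

We deduce the divergent series for $1280/\pi^4$ that is listed as conjectural in \cite{Gu} (Corollary~\ref{cor:div}) and the supercongruence of \cite{Sh} (Corollary~\ref{cor:cong}). We also determine the nature of all Taylor coefficients of the family (Corollary~\ref{cor:mzv}). By symmetry, Au's family has only one identity of first order, up to normalization. This is his remaining conjecture, and we prove it in the form
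\begin{multline}\label{eq:au}
\sum_{n\ge1}\frac{a_n}{n^9}\Bigl[p(n)(3H_n-2H_{2n}-H_{5n})-\frac{p_6(n)}n\Bigr]\\
=1523712\,\zeta(5)\log2+294912\bigl(\zeta(3)^2-\zeta(6)\bigr)-786432\,\zeta(\overline5,1),
\end{multline}
where $H_n=\sum_{k\le n}1/k$, $p_6(n)=5532n^4-6720n^3+3185n^2-680n+54$ and $\zeta(\overline5,1)=\sum_{n\ge2}(-1)^nH_{n-1}/n^5$ (Corollary~\ref{cor:au}).

The main observation is that the summand is a residue. It appears when all five parameters of a Nassrallah--Rahman integral are raised by $\frac12$ and the contour is moved. The proofs of the theorems use neither \eqref{eq:zhao} nor \eqref{eq:shalev}, and the proof of Theorem~\ref{thm:main} also yields a $q$-analogue (Theorem~\ref{thm:q}).

\section{The six-parameter extension}\label{sec:ext}

We write $\N=\{0,1,2,\dots\}$ and $f(x\pm y)=f(x+y)f(x-y)$. For $u\in\C^5$ let $U=u_1+\dots+u_5$, and let $u+c$ be the result of adding $c$ to every coordinate. Put
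\begin{equation}\label{eq:Q}
Q(s;u)=\sum_{i=1}^5(U\pm u_i)_2\prod_{j\ne i}\frac{s-u_j}{u_i-u_j}\prod_{\substack{j<k\\ j,k\ne i}}(u_j+u_k).
\end{equation}
Since $Q$ is symmetric in $u$, its simple poles cancel and $Q\in\Z[s,u]$. Our summand is
\begin{equation}\label{eq:T}
T(u;z)=\frac{Q(-z;u)}{2\pi^2}\,\frac{\prod_i\G(U-u_i)\G(u_i+z)\G(u_i+1-z)}{\G(U+2\pm z)\prod_{i<j}\G(u_i+u_j+1)}.
\end{equation}
Let $T_n=T(u+\frac n2;z)$ for even $n$ and $T_n=T(u+\frac n2;\frac12-z)$ for odd $n$, and define
\[
F(u;z)=\sum_{n\ge0}(-1)^nT_n .
\]
Put $\varrho=1024/3125$. Stirling's formula gives $T_n=O(n^D\varrho^n)$ for some $D$, locally uniformly off the poles. Thus $F$ is meromorphic on $\C^6$.

The summand \eqref{eq:S} is the case $z=\frac14$. Namely, for $u_i=\frac\nu2-\frac14-\theta_i$,
\begin{equation}\label{eq:dict}
P(\nu;\theta)=1024\,Q(-\tfrac14;u),\qquad \calS(\nu;\theta)=2048\,T(u;\tfrac14).
\end{equation}
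The two equalities are equivalent by Gamma duplication, and they are verified after Lemma~\ref{lem:shift}.

For $\Re u_i>0$ define
\[
w(s;u)=\frac{\prod_i\G(U-u_i)\G(u_i\pm s)}{\G(U\pm s)\G(\pm2s)\prod_{i<j}\G(u_i+u_j)},\qquad
\langle f\rangle_u=\frac1{4\pi\ii}\int_{-\ii\infty}^{\ii\infty}f(s)\,w(s;u)\,ds .
\]
We use the known evaluation
\begin{equation}\label{eq:NR}
\langle1\rangle_u=1 .
\end{equation}
It is the Mellin--Barnes form of the Nassrallah--Rahman integral \cite{NR,Ra}, and the rank one case of an integral of Gustafson \cite{Gus}.

\begin{theorem}\label{thm:main}
If $\Re u_i>0$ for all $i$ and $0<\Re z<1$, then
\begin{equation}\label{eq:main}
F(u;z)=\Bigl\langle\frac1{\cos2\pi s-\cos2\pi z}\Bigr\rangle_u .
\end{equation}
Moreover, as meromorphic functions on the indicated hyperplanes of $\C^6$,
\begin{align}
F(u;z)&=\frac{\sum_i\sin2\pi u_i-\sin2\pi U}{8\prod_i\sin\pi(U-u_i)}&&\text{if } U\in z-\N\ \text{ or }\ U\in1-z-\N,\label{eq:first}\\
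F(u;z)&=\frac1{\cos2\pi u_1-\cos2\pi z}&&\text{if } u_1+u_2\in-\N.\label{eq:second}
\end{align}
\end{theorem}

Taking $z=\frac14$ with $U=-\frac54$ or $u_1+u_2=0$, we recover \eqref{eq:shalev}. Even for $z=\frac14$, formula \eqref{eq:first} gives more: it sums $\calS$ from each of the starting points $\nu=\frac45,\frac35,\frac25,\frac15,0,\dots$. For a constant $\nu\notin\frac15\Z$ the one-sided sum is not periodic in $\theta$. Indeed, by \eqref{eq:Q} it has a pole on $\nu-2\theta_1=0$, but it has none on $\nu-2\theta_1=c$ with $c>0$. To obtain a trigonometric value in general, we must add the terms with $n<0$.

The series $f(t)=\sum_{n\ge1}(-1)^nT_{-n}t^n$ converges for $|t|<\varrho$. Its even and odd parts are hypergeometric in $t^2$, so it continues along every path that avoids $0$ and $\pm\varrho$. We define
\[
\sum_{n\in\Z}(-1)^nT_n=F(u;z)+\tfrac12\bigl(f(1+\ii0)+f(1-\ii0)\bigr),
\]
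using the continuations through the upper and lower half-planes. For $z=\frac14$ the series $f$ is itself hypergeometric and is regular at $+\varrho$. The two continuations then agree, and the definition is that of Guillera \cite{Gu}.

\begin{theorem}\label{thm:bil}
Let $c_i=\cos2\pi u_i$ and $K=\prod_{i<j}\sin\pi(u_i+u_j)\big/\prod_i\sin\pi(U-u_i)$. As meromorphic functions on $\C^6$,
\begin{equation}\label{eq:bil}
\sum_{n\in\Z}(-1)^nT_n=4K\sum_{i=1}^5\frac{(\cos2\pi U-c_i)\sin2\pi u_i}{(c_i-\cos2\pi z)\prod_{j\ne i}(c_i-c_j)} .
\end{equation}
\end{theorem}

The proofs of both theorems are given in Section~\ref{sec:proof}. Under \eqref{eq:dict}, identity \eqref{eq:bil} becomes \eqref{eq:intro}.

\begin{corollary}\label{cor:div}
With $c=\sin\pi\nu$,
\begin{equation}\label{eq:bil0}
\sum_{n\in\Z}(-1)^n\calS(\nu+n;0)=\frac{128}{c^9}\,(10-65c^2+151c^4-160c^6+80c^8).
\end{equation}
Consequently, in the sense of analytic continuation,
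\begin{equation}\label{eq:div}
\sum_{n\ge0}\Bigl(-\frac{3125}{1024}\Bigr)^n\frac{(\frac12)_n^5(\frac15)_n(\frac25)_n(\frac35)_n(\frac45)_n}{(1)_n^9}\,p(-n)=\frac{1280}{\pi^4}.
\end{equation}
\end{corollary}

\begin{proof}
Take $z=\frac14$ and $0<\nu<\frac12$, and let $\theta\to0$. Then $c_i\to c$, $\sin2\pi u_i=-(1-c_i^2)^{1/2}$, $\cos2\pi U=\sin5\pi\nu$ and $K\to-\frac1{32}\cot^5\pi\nu$. The sum over $i$ in \eqref{eq:bil} is a fourth divided difference, so the left side of \eqref{eq:bil0} equals
\[
\frac{32}3\cot^5\pi\nu\;\frac{d^4}{dx^4}\Bigl[\sqrt{1-x^2}\,\Bigl(\frac{\sin5\pi\nu}x-1\Bigr)\Bigr]_{x=c}
=32\,\frac{(8-28c^2+35c^4-20c^6)\sin5\pi\nu+c^5+4c^7}{c^{10}(1-c^2)} .
\]
Inserting $\sin5\pi\nu=5c-20c^3+16c^5$ gives \eqref{eq:bil0}. Now multiply \eqref{eq:bil0} by $p(\nu)/\calS(\nu;0)\sim\pi^5\nu^9$ and let $\nu\to0$. The terms with positive index disappear. The term with index $-n\le0$ becomes
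\[
(-\varrho)^{-n}\,p(\nu-n)\,\frac{(\frac12-\nu)_n^5\prod_{k=1}^4(\frac k5-\nu)_n}{(1-\nu)_n^9}.
\]
The continued sum of these terms is holomorphic at $\nu=0$, and \eqref{eq:div} follows.
\end{proof}

\section{Harmonic numbers and a supercongruence}\label{sec:app}

Since $\calS(n;0)=(-1)^na_np(n)/(\pi^5n^9)$, the series \eqref{eq:zhao} is the value of $-2048\pi^5F$ at the point $u_1=\dots=u_5=z=\frac14$, which we call the base point. To expand around it, we transform \eqref{eq:main}. Write $u=(b+x,b-x,b'+x',b'-x',u_5)$, and for a set $J$ of indices put
\begin{multline*}
\omega_J(y;b)=\frac y{\pi^2}\,\frac{\G(U-b-\frac12\pm y)\G(b+z-\frac12\pm y)\G(b-z+\frac12\pm y)}{\G(2b)\G(U-z)\G(U+z-1)}\\
\times\prod_{j\in J}\frac{\G(U-u_j)\G(u_j+z)\G(u_j+1-z)}{\G(b+u_j+\frac12\pm y)\G(U-2b-u_j)} .
\end{multline*}

\begin{lemma}\label{lem:two}
Let $|\Re x|,|\Re x'|<\frac12$, $0<\Re z<\frac12$, $\Re u_5>0$ and $\Re b,\Re b'>\max(\frac14,\frac12-\Re z)$. Then
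\begin{equation}\label{eq:two}
F(u;z)=\frac{\ii}2\int_{-\ii\infty}^{\ii\infty}\bigl[\omega_{345}(y;b)\tan\pi(y-x)+\omega_5(y;b')\tan\pi(y-x')\bigr]dy .
\end{equation}
\end{lemma}

This lemma is proved at the end of Section~\ref{sec:proof}. Its advantage is that at the base point the integrand is elementary:
\begin{equation}\label{eq:base}
\pi^5\omega_{345}=-\frac{(\pi\tan\pi y)^2}{y^3},\qquad \pi^5\omega_5=-\frac{\pi^2(\pi\sec\pi y)^2}{y}.
\end{equation}
Let $\calZ_N$ be the $\mathbb Q$-span of the alternating multiple zeta values of weight $N$. These are the convergent sums $\sum_{n_1>\dots>n_r\ge1}\prod_j\epsilon_j^{n_j}n_j^{-k_j}$ with $\epsilon_j=\pm1$ and $\sum k_j=N$. A bar over $k_j$ indicates $\epsilon_j=-1$. We have $\calZ_M\calZ_N\subset\calZ_{M+N}$.

\begin{corollary}\label{cor:mzv}
Every Taylor coefficient of total degree $N$ of $\pi^5F(u;z)$ at the base point lies in $\calZ_{N+5}$.
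\end{corollary}

\begin{proof}
Near the base point, move the contour in \eqref{eq:two} to $\Re y=\frac14$. In the first term we cross the pole $y=\eta=b+z-\frac12$, where $y\G(\eta\pm y)$ has residue $-\frac12\G(1+2\eta)$. Its contribution to $\pi^5F$ is a rational multiple of $\pi^5\tan\pi(\eta-x)$ times a quotient of factors $\G(1+\varepsilon)$ and $\G(\frac12+\varepsilon)/\sqrt\pi$, with $\varepsilon$ linear in the displacement. This has the asserted property, and so does the analogous residue of the second term. The new formula holds in a full neighbourhood of the base point, and we may expand under the integral sign.

Let $\psi=\G'/\G$. Assign weight $1$ to $1/y$, $\pi\tan\pi y$ and $\psi+\gamma$, and weight $k+1$ to $\psi^{(k)}$. The Gamma arguments in the numerator and denominator of $\omega_J$ have equal sums, so $\psi$ occurs only through $\psi+\gamma$. By \eqref{eq:base}, a coefficient of degree $N$ has the form $\frac1{2\pi\ii}\int A(y)\,dy/y$. Here $A$ is a polynomial in $1/y$, $\pi\tan\pi y$ and the polygamma functions at $1\pm y$ and $\frac12\pm y$, with coefficients in the $\calZ_k$, homogeneous of weight $N+5$.

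Now move the contour to $\Re y=M+\frac14$, with $M\in\N$. By \eqref{eq:base}, the integral over this line is $O(M^{-1}\log^NM)$. The residue at $y=n/2$ is $1/n$ times a polynomial of weight $N+4$ in $(-1)^n$, $1/n$ and the sums $\sum_{m\le n}(\pm1)^mm^{-k}$, again with coefficients in the $\calZ_k$. By the stuffle product, the sum of the residues is a combination of alternating multiple harmonic sums truncated at $2M$. By stuffle regularization (see \cite[\S2]{BBV}), it equals $\sum_j\alpha_jH_{2M}^j+o(1)$ with $\alpha_j\in\calZ_{N+5-j}$. Since it converges as $M\to\infty$, its limit is $\alpha_0$.
\end{proof}

\begin{corollary}\label{cor:au}
Identities \eqref{eq:zhao} and \eqref{eq:au} hold.
\end{corollary}

\begin{proof}
Vary only $u_5$. The integrand of \eqref{eq:two} is then regular at $y=0$ and the two extra residues above vanish, so \eqref{eq:two} remains valid. Let $\chi(y)=\psi(1+y)-\psi(\frac12+y)$. At the base point,
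\[
\partial_{u_5}\log\omega_{345}=4\log2-\chi(y)-\chi(-y),\qquad \partial_{u_5}\log\omega_5=-\chi(y)-\chi(-y).
\]
Let $J_1[g]$ and $J_2[g]$ be the two parts of \eqref{eq:two} at the base point, with the integrand multiplied by $\pi^5g(y)$. For $g=1$ or $g=\chi$, closing the contour to the right gives
\[
J_1[g]=\sum_{y\in\frac12+\N}\Bigl[\frac12\Bigl(\frac g{y^3}\Bigr)''-\frac{\pi^2g}{y^3}\Bigr],\qquad
J_2[g]=\frac{\pi^2}2\sum_{y\in\frac12+\N}\Bigl(\frac gy\Bigr)''.
\]
Thus $J_1[1]=186\zeta(5)-7\pi^2\zeta(3)$ and $J_2[1]=7\pi^2\zeta(3)$. Hence $\pi^5F=186\zeta(5)$, which is \eqref{eq:zhao}. For odd $m$ we have $\chi(m/2)=2\sum_{n>m}(-1)^n/n$, with similar formulas for $\chi'$ and $\chi''$. Writing $d_{rs}=\zeta(\overline r,s)-\zeta(\overline r,\overline s)$, we obtain
\[
\pi^5\partial_{u_5}F=4J_1[1]\log2-64(6d_{15}+3d_{24}+d_{33})-16\pi^2(d_{22}+d_{31}).
\]
Put $v=\zeta(\overline4,2)+2\zeta(\overline5,1)$. The shuffle, stuffle and doubling relations of depth two \cite[\S2]{BBV}, with Euler's values of $\zeta(3,1)$ and $\zeta(4,2)$, give
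\begin{align*}
d_{22}+d_{31}&=\tfrac{15}8\zeta(4)-\tfrac74\zeta(3)\log2,\\
6d_{15}+3d_{24}+d_{33}&=\tfrac{93}8\zeta(5)\log2-\tfrac{253}{64}\zeta(6)+6v,\\
\zeta(\overline4,\overline2)&=v+2\zeta(\overline5,1)+\tfrac{123}{64}\zeta(6)-\tfrac32\zeta(3)^2 .
\end{align*}
We also need $\zeta(\overline4,\overline2)=\frac{97}{96}\zeta(6)-\frac34\zeta(3)^2$, one of the proven reductions of \cite{BBV}. Together these yield
\[
\pi^5\partial_{u_5}F=288\bigl(\zeta(6)-\zeta(3)^2\bigr)+768\,\zeta(\overline5,1).
\]
By symmetry, $\partial_\nu F=\frac52\partial_{u_5}F$. Differentiating $\sum_{n\ge0}(-1)^n\calS(\nu+n;0)$ termwise at $\nu=1$ therefore gives
\[
-5120\,\pi^5\partial_{u_5}F=\sum_{n\ge1}\frac{a_n}{n^9}\Bigl[p'(n)+p(n)\Bigl(15H_n-10H_{2n}-5H_{5n}+20\log2-\frac9n\Bigr)\Bigr].
\]
Since $9p(n)-np'(n)=5p_6(n)$, this and \eqref{eq:zhao} prove \eqref{eq:au}.
\end{proof}

The case $\nu=\frac12$, $\theta=0$ of \eqref{eq:shalev} is the series $\sum_{n\ge0}\widehat a_n\,p(n+\frac12)=240/\pi^2$ of \cite{Sh}, where
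\[
\widehat a_n=\frac{3(-1)^n(2n)!^{10}(5n)!}{n!^{15}(10n)!\,(10n+1)(10n+3)} .
\]
The following congruence is conjectured in \cite[\S2]{Sh}. We prove it by moving the parameters to $\ell$-adically small values at which the sum terminates, in the spirit of \cite{GZ}.

\begin{corollary}\label{cor:cong}
For every prime $\ell>7$, we have $\displaystyle\sum_{n=0}^{\ell-1}\widehat a_n\,p(n+\tfrac12)\equiv32\ell^2\pmod{\ell^5}$.
\end{corollary}

\begin{proof}
Let $m=(\ell-1)/2$. For $m<n<\ell$, the number $(2n)!^{10}$ contains $\ell^{10}$, while $(10n+3)!!$ contains at most $\ell^5$. So these terms may be dropped.

Take $z=\frac14$ and $u=(x,-x,u_3,u_4,u_5)$. Up to a factor independent of $n$, the term $T_n$ equals
\[
t_n=16\,Q(-\tfrac14;u+\tfrac n2)\,\frac{\prod_i(U-u_i+1)_{2n-1}(2u_i+\frac12)_n}{(2U+\frac72)_{5n}\prod_{i<j}(u_i+u_j+1)_n}.
\]
By \eqref{eq:Q}, $\prod_i(U-u_i)$ divides $Q$ when $u_1+u_2=0$, so $t_0$ is a polynomial over $\Z[\frac12]$. At the origin, $128(-1)^nt_n=\widehat a_n\,p(n+\frac12)$. In this normalization \eqref{eq:second} reads
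\[
\sum_{n\ge0}(-1)^nt_n=\Phi,\qquad \Phi=\frac{\G(2U+\frac72)}{\pi\,\G(1+U\pm x)}\prod_{j=3}^5\frac{\G(1+u_j\pm x)}{\G(2u_j+\frac12)} .
\]
Let $S=\sum_{n=0}^m(-1)^nt_n$. On the hyperplanes $4u_i=-\ell$, $U+x=-\ell$ and $U-x=-\ell$, the terms with $n>m$ vanish, so $S=\Phi$. Five of these seven hyperplanes are zeros of $\Phi$. Let $\mathcal O$ be the localization of $\Z[x,u_3,u_4,u_5]$ at $\mathfrak m=(\ell,x,u_3,u_4,u_5)$. The only factors in the denominators of $t_0,\dots,t_m$ that are not units of $\mathcal O$ are $4U+k\ell$ with $k=1,3,5$. By Gauss's lemma,
\[
S=V\,\frac{\bigl((U+\ell)^2-x^2\bigr)\prod_{j=3}^5(4u_j+\ell)}{(4U+\ell)(4U+3\ell)(4U+5\ell)},\qquad V=V(x;u_3,u_4,u_5)\in\mathcal O .
\]
At $(\frac\ell4;0,0,0)$ we have $S=\Phi=15\ell^2/64$, so $V=\frac{15}4$ there.

Next let $u_3+u_4=-\ell$. The terms with $m<n<\ell$ vanish, and the terms with $n\ge\ell$ are summed by \eqref{eq:second}, applied to the third and fourth coordinates of $u+\frac\ell2$. Hence
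\[
S=\Phi\cdot\Bigl(1-\frac{\cos2\pi x}{\cos2\pi u_3}\Bigr)=C\,\frac{\G(1+u_4\pm x)\G(1+u_5\pm x)}{\G(-u_3\pm x)\G(1+U\pm x)},
\]
with $C$ independent of $x$. If also $u_5=-u_3$, this is $C((U+\ell)^2-x^2)$. Thus $V(x;0,-\ell,0)$ is constant in $x$.

Since $V$ is even in $x$, we can write $V=V|_{x=0}+x^2V_1$ with $V_1\in\mathcal O$. We have just shown that $V_1(x;0,-\ell,0)=0$, so $V_1\in\mathfrak m$. Therefore $V(0;0,0,0)\equiv V(\frac\ell4;0,0,0)=\frac{15}4\pmod{\ell^3}$. At the origin we get $128S=128\ell^2V/15\equiv32\ell^2\pmod{\ell^5}$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:bil}}\label{sec:proof}

Let $I(u;z)$ denote the right side of \eqref{eq:main}. Put $h(s;u)=2s\,\G(\pm2s)\,w(s;u)$, so that $w=-h\sin(2\pi s)/\pi$. Then $I(u;z)=L_z[h(s;u)]$, where
\[
L_z[g]=-\frac1{4\pi^2\ii}\int_{-\ii\infty}^{\ii\infty}\frac{g(s)\sin2\pi s}{\cos2\pi s-\cos2\pi z}\,ds .
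\]
Suppose that $0<\Re z<\frac12$, and that $g$ is holomorphic and decays exponentially in the strip $-\frac12\le\Re s\le0$. The only pole of the integrand in this strip is $s=-z$, so the residue theorem gives
\begin{equation}\label{eq:res}
L_z\bigl[g(s)-g(-s)\bigr]-L_{\frac12-z}\bigl[g(s-\tfrac12)-g(-s-\tfrac12)\bigr]=\frac{g(-z)}{2\pi^2}.
\end{equation}
The next lemma supplies a suitable $g$. A simultaneous half-shift of the parameters was used for the Askey--Wilson integral by Kalnins and Miller \cite{KM}. Throughout, $\Pi(s)=\prod_i(u_i+s)$.

\begin{lemma}\label{lem:half}
The function $g(s)=2\pi^2T(u;-s)$ satisfies
\[
g(s)-g(-s)=h(s;u),\qquad g(s-\tfrac12)-g(-s-\tfrac12)=-h(s;u+\tfrac12).
\]
\end{lemma}

\begin{proof}
We may take $u$ generic with $\Re u_i>0$. Let $\Delta=\prod_{i<j}(u_i+u_j)$. The coefficient of $s^4$ in $Q(s)=Q(s;u)$ is $\Delta\sum_i(U\pm u_i)_2/\prod_{j\ne i}(u_i^2-u_j^2)$. The sum is a fourth divided difference of a quadratic polynomial, so it vanishes and $\deg Q\le3$. It follows that
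\begin{equation}\label{eq:Qid}
\Pi(s)Q(s)-\Pi(-s)Q(-s)=2s\,\Delta\,(U\pm s)_2,
\end{equation}
because both sides have degree at most $8$ and agree at the ten points $\pm u_i$. From \eqref{eq:T},
\[
g(s)=\frac{h(s;u)}{2s}\,\frac{\Pi(s)Q(s)}{\Delta\,(U\pm s)_2},\qquad
g(s-\tfrac12)=\frac{h(s;u+\frac12)}{2s}\,\frac{(U+\frac32+s)\,Q(s-\frac12)}{\prod_i(U-u_i)_2}.
\]
Since $h$ is odd in $s$, the first relation is \eqref{eq:Qid}.

The coefficient of $s^7$ in \eqref{eq:Qid} shows that $Q(s)$ is a multiple of $s^3-Us^2$ plus a linear polynomial. Hence $(U+\frac32+s)Q(s-\frac12)$ has no term in $s^3$, and its odd part is a multiple of $s$. So $g(s-\frac12)-g(-s-\frac12)=\kappa\,h(s;u+\frac12)$ with $\kappa$ independent of $s$. By \eqref{eq:NR}, the integral $-\frac1{2\pi^2\ii}\int g(s)\sin2\pi s\,ds$ equals $1$ on the line $\Re s=0$ and $-\kappa$ on the line $\Re s=-\frac12$. Between these lines $g$ is holomorphic and $O(|s|^De^{-4\pi|\Im s|})$. Therefore $\kappa=-1$.
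\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let first $u_i>0$ and $0<z<\frac12$ be real. Lemma~\ref{lem:half} and \eqref{eq:res} give
\[
I(u;z)+I(u+\tfrac12;\tfrac12-z)=T(u;z),
\]
so $\sum_{n=0}^{2N-1}(-1)^nT_n=I(u;z)-I(u+N;z)$. On the imaginary axis $w\ge0$, so by \eqref{eq:NR} the functional $\langle\,\cdot\,\rangle_{u+N}$ is given by a probability density. By Stirling's formula, this density is $O(N^D\varrho^{2N})$ on compact sets. The function $1/(\cos2\pi s-\cos2\pi z)$ is bounded on the axis and tends to $0$ at infinity. Hence $I(u+N;z)\to0$, and \eqref{eq:main} follows by analytic continuation.

For generic $(u,z)\in\C^6$, formulas \eqref{eq:NR} and \eqref{eq:main} remain true if the contour is deformed to keep the sequences $u_i+\N$, $z+\N$ and $1-z+\N$ on its right and their negatives on its left. We use
\begin{equation}\label{eq:cos}
\cos2\pi s-\cos2\pi a=2\sin\pi(a\pm s)=\frac{2\pi^2}{\G(a\pm s)\G(1-a\pm s)} .
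\end{equation}
For each $k$, formulas \eqref{eq:NR} and \eqref{eq:main} give
\begin{equation}\label{eq:sub}
(\cos2\pi u_k-\cos2\pi z)\,F(u;z)=1-\Bigl\langle\frac{\cos2\pi s-\cos2\pi u_k}{\cos2\pi s-\cos2\pi z}\Bigr\rangle_u .
\end{equation}

Take $k=1$. By \eqref{eq:cos}, the numerator cancels all poles of $\G(u_1\pm s)$. So the contour is not pinched when $u_1+u_2$ tends to a point of $-\N$, whereas the factor $1/\G(u_1+u_2)$ of $w$ tends to $0$. This proves \eqref{eq:second}.

Now take $k=5$ under the hypothesis of \eqref{eq:first}, so that $\cos2\pi z=\cos2\pi U$. By \eqref{eq:cos},
\[
\frac{\cos2\pi s-\cos2\pi u_5}{\cos2\pi s-\cos2\pi U}\,w(s;u)=w(s;u_1,u_2,u_3,u_4,1-U)\prod_{i=1}^4\frac{\sin\pi(u_5+u_i)}{\sin\pi(U-u_i)} .
\]
The sequence $1-U+\N$ is contained in $1-z+\N$ or $z+\N$. Thus the contour is admissible for the new weight, and the mean in \eqref{eq:sub} equals the last product. Expanding products of sines into sums gives
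\[
\prod_{i=1}^4\sin\pi(U-u_i)-\prod_{i=1}^4\sin\pi(u_5+u_i)=\frac{\sin\pi(U+u_5)}4\Bigl(\sum_{i=1}^5\sin2\pi u_i-\sin2\pi U\Bigr).
\]
As $\cos2\pi u_5-\cos2\pi U=2\sin\pi(U\pm u_5)$, we obtain \eqref{eq:first}.
\end{proof}

Let $E$ denote the right side of \eqref{eq:bil}, and put $\tau=\cos2\pi z$.

\begin{lemma}\label{lem:trig}
If $\tau=\cos2\pi U$, then $E$ equals the right side of \eqref{eq:first}. If $u_1+u_2\in\Z$, then $E$ equals the right side of \eqref{eq:second}.
\end{lemma}

\begin{proof}
We have
\[
E=\frac1{4\prod_j\sin\pi(U-u_j)}\sum_i\Sigma_i\,\frac{\cos2\pi U-c_i}{c_i-\tau},\qquad
\Sigma_i=\frac{\sin2\pi u_i\prod_{j<k;\ j,k\ne i}\sin\pi(u_j+u_k)}{\prod_{j\ne i}\sin\pi(u_i-u_j)},
\]
and $E$ has period $1$ in each $u_i$. On $u_1+u_2=0$ we have $\Sigma_3=\Sigma_4=\Sigma_5=0$ and $\Sigma_1=\Sigma_2=-\prod_{j\ge3}\sin\pi(U-u_j)$. This gives the second claim.

The first claim says that $\sum_i\Sigma_i=\frac12(\sin2\pi U-\sum_i\sin2\pi u_i)$. By symmetry the left side has no poles. As functions of $u_1$, both sides are periodic and $O(e^{2\pi|\Im u_1|})$, so they are combinations of $1$ and $e^{\pm2\pi\ii u_1}$. By the values just found, they agree at the four points $u_1=-u_j$, $j\ne1$. Hence they are equal.
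\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bil}]
As in Guillera's method \cite{Gu}, we show that the sum is trigonometric in the starting point and then interpolate. Fix a generic $(u,z)$. Let $B_\pm(x)$ be the value of $F+f(1\pm\ii0)$ at $(u+x,z)$, and put
\[
\sigma(v)=T(u+v;z)-t^{-1}T(u+v+\tfrac12;\tfrac12-z).
\]
Formally, $\sum_n(-1)^nT_nt^{-n}$ at $u+x$ is $\sum_k\sigma(x+k)t^{-2k}$. The poles of $\sigma$ are simple and lie in a half-plane $\Re v<c$. They fall into thirty classes $x_1,\dots,x_{30}$ modulo $1$, given by $U-u_i+4v\in\Z$, $u_i+z+v\in\Z$ and $u_i-z+v\in\Z$. At a fixed distance from these classes, Stirling's formula and reflection give $\sigma(v)=O(|v|^D\varrho^{2\Re v})$ in the whole plane.

Let $\Im t<0$ and write $t^{-2}=e^\lambda$ with $0<\Im\lambda<2\pi$. Choose $c\notin\Re x+\Z$. The integral
\[
\int_{\Re v=c}\frac{\sigma(v)\,e^{\lambda(v-x)}}{e^{2\pi\ii(v-x)}-1}\,dv
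\]
is holomorphic in $t$. For $|t|>\varrho$ we close the contour to the right and get $-\sum_{\Re x+k>c}\sigma(x+k)t^{-2k}$. For $|t|<\varrho$ we close it to the left and get
\[
\sum_{\Re x+k<c}\sigma(x+k)t^{-2k}+\sum_{m=1}^{30}\frac{e^{-\lambda x}\,C_m(t)}{e^{2\pi\ii(x_m-x)}-1},\qquad
C_m(t)=2\pi\ii\sum_{v\in x_m+\Z}e^{\lambda v}\operatorname{Res}_v\sigma .
\]
The $C_m$ are independent of $x$. They are sums of hypergeometric series in $t^2$ times powers of $t$, and continue in the same way as $f$. Letting $t\to1$, so that $\lambda\to0$, we find
\[
B_-(x)=\sum_{m=1}^{30}\frac{C_m(1-\ii0)}{1-e^{2\pi\ii(x_m-x)}} .
\]
Thus $B_-$ has period $1$ and at most simple poles at the $x_m$. It is bounded as $\Im x\to-\infty$ and tends to $0$ as $\Im x\to+\infty$. For $\Im t>0$ we use the denominator $1-e^{-2\pi\ii(v-x)}$, and obtain the same statements for $B_+$ with the two ends exchanged.

Regard $E$ and
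\[
\Omega=K\,\frac{\cos2\pi U-\tau}{\prod_i(c_i-\tau)}
\]
as functions of $x$ by replacing $u$ with $u+x$. Both have period $1$. The function $\Omega$ has simple poles exactly at the $x_m$, and $E$ has at most these poles. At both ends, $K$ and $\Omega$ have finite nonzero limits. The zeros of $\Omega$ are simple, and occur where some $u_i+u_j$, or $U-z$, or $U+z$ is an integer. At such a zero we may assume by periodicity that this integer is large and negative. Then the denominator of \eqref{eq:T} makes all $T_n$ with $n<0$ vanish. So $B_\pm=F=E$ there, by Theorem~\ref{thm:main} and Lemma~\ref{lem:trig}. Hence $(B_\pm-E)/\Omega$ is entire.

As $\Im x\to\pm\infty$, the $c_i$ and their differences have order $R=e^{2\pi|\Im x|}$, and $\cos2\pi U$ has order $R^5$. Also
\[
\frac{\sin2\pi u_i}{c_i-\tau}=\pm\ii\Bigl(1+\frac\tau{c_i}+O(R^{-2})\Bigr).
\]
The divided difference at $c_1,\dots,c_5$ kills linear functions and sends $1/c$ to $1/\prod_ic_i$. Therefore $E/\Omega\to\pm4\ii\tau$. By Liouville's theorem, $(B_\pm-E)/\Omega$ is constant. Evaluating it at the end where $B_\pm$ vanishes, we get $B_\pm=E\pm4\ii\tau\Omega$. The mean of these two values is $E$.
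\end{proof}

It remains to prove \eqref{eq:dict} and Lemma~\ref{lem:two}. Both come from a second application of \eqref{eq:res}.

\begin{lemma}\label{lem:shift}
With $u_1=b+x$ and $u_2=b-x$, we have $F|_{x=y+1/2}-F|_{x=y-1/2}=\omega_{345}(y;b)$.
\end{lemma}

\begin{proof}
In this proof let $u=(b+y-\frac12,b-y-\frac12,u_3,u_4,u_5)$, and let $U$ be the sum of these coordinates. The two points are then $u+\delta_1$ and $u+\delta_2$, where the $\delta_i$ are unit vectors. We may assume that $\Re u_i>0$ and $0<\Re z<\frac12$. Define $r$ by $(U-s)\Pi(s)-(U+s)\Pi(-s)=2s\,r(s)$. It is linear in $s^2$, and $r(u_i)=(U-u_i)\prod_{j\ne i}(u_i+u_j)$. Put
\[
C=\frac{\G(U-u_1)\G(U-u_2)}{\G(u_1+u_2+1)}\prod_{j=3}^5\frac{\G(U+1-u_j)}{\G(u_1+u_j+1)\G(u_2+u_j+1)\G(U-u_1-u_2-u_j)} .
\]
Then
\[
h(s;u+\delta_1)=2s\,C\,\frac{r(u_2)(u_1^2-s^2)}{u_1+u_2}\,\frac{\prod_i\G(u_i\pm s)}{\G(U+1\pm s)},
\]
and symmetrically for $u+\delta_2$. Since $r(u_2)(u_1^2-s^2)-r(u_1)(u_2^2-s^2)=(u_1^2-u_2^2)\,r(s)$, we get
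\[
h(s;u+\delta_1)-h(s;u+\delta_2)=g(s)-g(-s),\qquad
g(s)=(u_1-u_2)\,C\,\frac{\prod_i\G(u_i+1+s)\G(u_i-s)}{\G(U+1+s)\G(U-s)} .
\]
The function $g(s-\frac12)$ is even. By \eqref{eq:main} and \eqref{eq:res}, the difference in the lemma is therefore $g(-z)/(2\pi^2)$, which is the stated value.
\end{proof}

To verify \eqref{eq:dict}, take $z=\frac14$. The certificate identity of \cite[\S4]{Sh} says that $\calS(\nu;\theta)-\calS(\nu;\theta+\delta_1-\delta_2)=A(\nu)+A(\nu+1)$. Here $A=\rho_{12}\calS$ in the notation used there, and by duplication $A=2048\,\omega_{345}(x-\frac12;b)$. Since $T(u;\frac14)=F(u;\frac14)+F(u+\frac12;\frac14)$, Lemma~\ref{lem:shift} shows that $2048T$ satisfies the same identity. So $\calS-2048T$ is invariant under $\theta\mapsto\theta+\delta_1-\delta_2$. It is a polynomial times the Gamma quotient in \eqref{eq:S}. If it were nonzero, then for large $N$ it would have a pole on $\nu-2\theta_1=-N$ and none on $\nu-2\theta_1=N$, contrary to this invariance.

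\begin{proof}[Proof of Lemma~\ref{lem:two}]
Both sides are holomorphic in the given convex domain, so we may take $b,b'>\frac12$ real. Let $\phi$ be holomorphic on $|\Re x|\le\frac12$, with the same uniform limit $\phi(\infty)$ at both ends. Integrating $\phi(y)\,\pi\cot\pi(y-x)$ around this strip gives
\begin{equation}\label{eq:strip}
\phi(x)=\phi(\infty)+\frac\ii2\int_{-\ii\infty}^{\ii\infty}\bigl[\phi(y+\tfrac12)-\phi(y-\tfrac12)\bigr]\tan\pi(y-x)\,dy .
\end{equation}
We apply this to $F$ as a function of $x$. Put
\[
w_\infty(s)=\frac{\prod_{j\ge3}\G(U-u_j)\G(u_j\pm s)}{\G(2b)\G(U\pm s)\G(\pm2s)\prod_{3\le j<k}\G(u_j+u_k)} .
\]
For imaginary $s$, Stirling's formula shows that $w/w_\infty\to1$ as $|\Im x|\to\infty$, and that $w/w_\infty=O((1+|s|)^{4b-2})$ uniformly. The function $w_\infty$ grows at most polynomially. By dominated convergence, $F$ tends to the integral $F_\infty$ obtained from \eqref{eq:main} by replacing $w$ with $w_\infty$. By \eqref{eq:strip} and Lemma~\ref{lem:shift}, $F-F_\infty$ is the first part of \eqref{eq:two}.

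Now regard $F_\infty$ as a function of $x'$. Its integrand is $O\bigl((1+|s|+|x'|)^De^{-2\pi\max(|s|,|\Im x'|)}\bigr)$, so $F_\infty\to0$ at both ends of the strip. By Lemma~\ref{lem:shift} and symmetry, its difference across the strip is the limit of $\omega_{125}(y;b')$ as $|\Im x|\to\infty$. By Stirling's formula this limit is $\omega_5(y;b')$. So \eqref{eq:strip} shows that $F_\infty$ is the second part of \eqref{eq:two}.
\end{proof}

\section{A \texorpdfstring{$q$}{q}-analogue}\label{sec:q}

Let $0<q<1$, $(x)_\infty=\prod_{k\ge0}(1-xq^k)$, $(x;q)_2=(1-x)(1-qx)$ and $\vartheta(x)=(x)_\infty(q/x)_\infty$. An exponent $\pm$ again denotes a product of two factors. For $b\in\C^5$ with $|b_i|<1$, put $\beta=b_1\cdots b_5$ and
\[
W(y;b)=\frac{(q)_\infty(y^{\pm2})_\infty(\beta y^{\pm1})_\infty\prod_{i<j}(b_ib_j)_\infty}{\prod_i(\beta/b_i)_\infty(b_iy^{\pm1})_\infty},\qquad
[\phi]_b=\frac1{4\pi\ii}\oint_{|y|=1}\phi(y)W(y;b)\frac{dy}y .
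\]
The Nassrallah--Rahman integral \cite{NR,Ra} states that $[1]_b=1$. The counterparts of $Q$, of $T$ and of the kernel in \eqref{eq:main} are
\begin{align*}
R(y;b)&=\sum_ib_i^3(\beta b_i^{\pm1};q)_2\prod_{j\ne i}\frac{y-b_j}{b_i-b_j}\prod_{\substack{j<k\\ j,k\ne i}}(1-b_jb_k),\\
G(y;b)&=\frac{R(y;b)}{y^3}\,\frac{(q)_\infty\vartheta(y^{-2})(q^2\beta y^{\pm1})_\infty\prod_{i<j}(qb_ib_j)_\infty}{\prod_i(\beta/b_i)_\infty(qb_iy)_\infty(b_i/y)_\infty},\\
\phi_\xi(y)&=\frac12-\xi\frac\partial{\partial\xi}\log\vartheta(\xi y^{\pm1}).
\end{align*}
The variables correspond by $b_i=q^{u_i}$, $y=q^s$ and $\xi=q^z$.

\begin{theorem}\label{thm:q}
If $|b_i|<1$ for all $i$ and $q^{1/2}<|\xi|<1$, then
\begin{equation}\label{eq:q}
\sum_{n\ge0}\Bigl(G(\xi^{-1};q^nb)-G(q^{-1/2}\xi;q^{n+1/2}b)\Bigr)+\frac12+\sum_{k\in\Z\setminus\{0\}}\frac{(-1)^kq^{k(k-1)/2}\xi^{2k}}{1-q^k}=[\phi_\xi]_b .
\end{equation}
The left side is meromorphic in $(b,\xi)$. It equals $\phi_\xi(b_1)$ on $b_1b_2=1$, and on $\beta=\xi$ it equals
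\[
\phi_\xi(b_5)+\frac{(q)_\infty^2\vartheta(\xi^2)}{\vartheta(b_5\xi^{\pm1})}\prod_{i=1}^4\frac{\vartheta(b_ib_5)}{\vartheta(\beta/b_i)} .
\]
\end{theorem}

Appell--Lerch sums like the one in \eqref{eq:q} also appear in Au's $q$-analogues of series for $1/\pi$ and $1/\pi^2$ \cite{Au3}.

\begin{proof}
Take $b$ generic and put $x_i=b_i+b_i^{-1}$, so that $(b_i-b_j)(1-b_ib_j)=b_ib_j(x_j-x_i)$. The coefficient of $y^4$ in $R$ is then a multiple of a fourth divided difference, at the $x_i$, of a quadratic polynomial. So $R=r_0+\dots+r_3y^3$. Let $A(y)=y^{-4}R(y)\prod_i(1-b_iy)$. Comparing values at the ten points $b_i$ and $1/b_i$ gives
\[
A(y)-A(1/y)=(y^{-1}-y)\,(\beta y^{\pm1};q)_2\prod_{i<j}(1-b_ib_j),
\]
which says that $G(y)+G(1/y)=W(y;b)$. The coefficient of $y^4$ shows that $r_0=-\beta r_3$. Hence, for $M(y)=y^{-2}(1-q^2\beta y)R(y)$, the difference $M(y)-M(1/(qy))$ is a multiple of $y-1/(qy)$. This says that $G(y)+G(1/(qy))=\kappa\,W(q^{1/2}y;q^{1/2}b)$ for a constant $\kappa$. Since $G$ is holomorphic on $1\le|y|\le q^{-1/2}$, integrating $G\,dy/y$ over the two boundary circles gives $\kappa=1$.

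Let $\xi'=q^{1/2}/\xi$. Then $\phi_{\xi'}(q^{1/2}y)=-\phi_\xi(y)$. The only pole of $\phi_\xi(y)\,dy/y$ in the annulus is $y=1/\xi$, with residue $-1$. Therefore
\[
[\phi_\xi]_b+[\phi_{\xi'}]_{q^{1/2}b}=G(\xi^{-1};b).
\]
So the sum over $n$ in \eqref{eq:q} telescopes to $[\phi_\xi]_b-[\phi_\xi]_0$, and its terms are $O(q^n)$ locally uniformly. By the triple product identity and the series for $\log\vartheta$,
\[
W(y;0)=\sum_{k\in\Z}(-1)^kq^{k(k-1)/2}(1+q^k)y^{2k},\qquad
\phi_\xi(y)=\frac12+\sum_{m\ge1}\frac{\xi^m-(q/\xi)^m}{1-q^m}(y^m+y^{-m}).
\]
These expansions evaluate $[\phi_\xi]_0$ and prove \eqref{eq:q}.

Comparing zeros and poles of elliptic functions gives
\[
\phi_\xi(y)-\phi_\xi(b_k)=\frac{(q)_\infty^2\vartheta(\xi^2)}{\vartheta(b_k\xi^{\pm1})}\,\frac{\vartheta(b_ky^{\pm1})}{\vartheta(\xi y^{\pm1})} .
\]
For $k=1$, the last quotient cancels the poles of $1/(b_1y^{\pm1})_\infty$. The deformed contour is then not pinched at $b_1b_2=1$, where the factor $(b_1b_2)_\infty$ vanishes. This gives the first closed form. For $k=5$ and $\xi=\beta$, the last quotient turns $W(y;b)$ into $W(y;b_1,\dots,b_4,q/\beta)\prod_{i\le4}\vartheta(b_ib_5)/\vartheta(\beta/b_i)$. This gives the second.
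\end{proof}

\end{document}
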